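# Minimal and minimal invariant Markov bases of reducible and series–parallel models for contingency tables

Claude

*Autonomous unpublished manuscript*

Hara, Aoki and Takemura described the minimal and the minimal invariant Markov bases of decomposable models, for which only fibers of sample size two matter. We extend their description to non-decomposable models by analysing fibers of every sample size. Moves of lower degree divide a fiber into classes. For any hierarchical model and sample size at least three, the set of classes is a product over the prime components. We determine it for series–parallel models, which include all decomposable models, all binary models of treewidth two and all cycles with a binary variable. There the classes form an affine space over GF(2) whose dimension counts certain cycles. This yields all minimal and all minimal invariant Markov bases, and a criterion for uniqueness. If any one of the three conditions defining the family is dropped, every positive integer occurs as the number of classes of a fiber.

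## 1. Introduction

The Markov bases of Diaconis and Sturmfels (1998) allow exact conditional tests to be carried out by a random walk on a fiber, the set of contingency tables with given marginals. By Takemura and Aoki (2004), describing the minimal Markov bases of a model amounts to finding the classes into which moves of lower degree divide each fiber. Hara, Aoki and Takemura (2010) did this for decomposable models. They showed that the size of a fiber of sample size two is a power of two, and that minimal invariant Markov bases correspond to bases of vector spaces over GF(2). They left the fibers of degree three and higher as a problem.

For non-decomposable models much more is known about constructing some Markov basis than about the minimal ones. Bases of reducible models can be lifted from the components (Hoşten and Sullivant (2002); Dobra and Sullivant (2004); Sullivant (2007)). Develin and Sullivant (2003) gave bases for binary cycles and binary $K_{2,m}$, characterized the generators of degrees two and three of binary graph models, and counted the minimal generators of small graphs by computer. Kahle *et al.* (2014) gave a smaller basis for binary cycles. Král' *et al.* (2010) proved that degree four suffices for binary graphs without a $K_4$ minor. Engström *et al.* (2014) reproved this and treated the four-cycle with two opposite binary variables, and Rauh and Sullivant (2016) treated further four-cycles. Minimal or minimal invariant bases have been worked out for particular models (Aoki and Takemura (2003, 2008); Aoki *et al.* (2008)).

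In this paper we first reduce the problem, for every hierarchical model, to its prime components. We then solve it when each prime component is either saturated or a graph satisfying the following conditions:

- **(A1)** the graph has no $K_4$ minor;
- **(A2)** every vertex of degree at least three is a binary variable;
- **(A3)** every cycle contains a binary variable.

We call such graphs *admissible* and such models *series–parallel*. Decomposable models are the case in which all prime components are saturated. Apart from (A2) and (A3) the numbers of levels are arbitrary, and the degrees of the necessary moves are unbounded over the family.

We show that a fiber of degree at least three has $2^\tau$ classes, where $\tau$ is its number of "locked cycles". For binary graphs, $\tau$ is the number of triangles of a graph read off from the marginals. We also show that the power-of-two law does not extend to all hierarchical models. It holds for all models of treewidth at most $w$ with at most $q$ levels exactly when $w\le1$ or $(w,q)=(2,2)$, and both cases belong to our family.

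Section 2 fixes notation and recalls the results that we use. Section 3 determines the classes of the fibers. Section 4 derives the minimal and the minimal invariant Markov bases. Section 5 shows that none of (A1)–(A3) can be omitted, and Section 6 contains some remarks.

## 2. Preliminaries

Let $\Delta$ be a finite set of variables, where $\delta\in\Delta$ has the levels $0,\dots,I_\delta-1$ and $I_\delta\ge2$. A hierarchical model is a simplicial complex $\mathcal D$ with vertex set $\Delta$. Its independence graph joins two variables when they form a face, and its treewidth is that of this graph. A graph also denotes the model whose faces are its vertices and edges. Thus a triangle is the model of no three-factor interaction.

We regard a table $\mathbf n$ of sample size $d$ as a multiset of $d$ cells, called its *records*, and write $\mathbf n_V$ for its marginal on $V\subset\Delta$. A *fiber* $\mathcal F_{\mathbf b}$ is the set, assumed non-empty, of tables with given marginals $\mathbf b$ on the faces. Its *degree* is the common sample size. The restriction of $\mathbf b$ to the faces inside $V$ is $\mathbf b_V$.

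A *move* $\mathbf z$ is a difference of two tables of a fiber, taken up to sign. It *belongs* to the fiber containing its positive and negative parts $\mathbf z^\pm$, and has the degree of that fiber. A *Markov basis* is a set of moves connecting every fiber.

Join two tables of $\mathcal F_{\mathbf b}$ if they have a record in common. The connected components are the *classes* of the fiber. We denote the set of classes by $\mathcal K_{\mathbf b}$ and its size by $\gamma(\mathbf b)$. A move belonging to $\mathcal F_{\mathbf b}$ is viewed as an edge between the classes of $\mathbf z^+$ and $\mathbf z^-$.

**Proposition 1 (Takemura and Aoki (2004)).** *A set of moves is a Markov basis if and only if, for every $\mathbf b$, its moves belonging to $\mathcal F_{\mathbf b}$ connect $\mathcal K_{\mathbf b}$. It is minimal if and only if they always form a spanning tree. The minimal Markov basis is unique if and only if every fiber with $\gamma(\mathbf b)\ge2$ has exactly two tables.*

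Fibers of degree two are described, for every model, by Theorem 1 of Hara *et al.* (2010). Suppose that the non-constant variables induce $c(\mathbf b)\ge1$ components of the independence graph. Each component then carries two fixed marginal cells, and the tables are the $2^{c(\mathbf b)-1}$ ways of distributing these cells between two unordered records. Each table is a class, so

$$\mathcal K_{\mathbf b}\cong \mathrm{GF}(2)^{c(\mathbf b)}/\langle(1,\dots,1)\rangle. \tag{2.1}$$

A *decomposition* of $\mathcal D$ is a pair of proper subsets $V_1,V_2$ of $\Delta$ such that every face lies in one of them and the *separator* $V_1\cap V_2$ is a face, possibly empty. A set of variables is *prime* if the model induced on it has no decomposition. The maximal prime sets are the *prime components*.

A prime set lies in $V_1$ or in $V_2$. Hence the prime components that are not faces are those of $V_1$ together with those of $V_2$, without repetition. A model is decomposable when all its prime components are faces. It is series–parallel when each of them is a face or induces an admissible graph, with degrees taken inside the component.

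The next lemma is the standard gluing device (Dobra (2003); Král' *et al.* (2010)).

**Lemma 1.** *Let $\mathbf n_1,\mathbf n_2$ be tables on $V_1,V_2$ with the same marginal on $S=V_1\cap V_2$. Call a table on $V_1\cup V_2$ with these two marginals a gluing.*

1. *A gluing exists.*
2. *Any two gluings are connected, through gluings, by moves of degree two.*
3. *If $\mathbf n_1'$ also has this $S$-marginal, then any gluing of $\mathbf n_1,\mathbf n_2$ can be turned into a gluing of $\mathbf n_1',\mathbf n_2$ by changing only as many records as are changed from $\mathbf n_1$ to $\mathbf n_1'$.*

**Proof.** A gluing is obtained by matching, for each cell of $S$, the records of $\mathbf n_1$ and $\mathbf n_2$ over that cell. Two matchings differ by transpositions. For (3), the removed and the inserted records have the same $S$-marginal, so the latter can be substituted for the former. □

A *network* with terminals $u,v$ is a graph built from single edges by series and parallel compositions. We use two classical facts.

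- A simple graph of minimum degree at least three has a $K_4$ minor (Dirac (1952)).
- Deleting an edge $uv$ from a 2-connected graph without a $K_4$ minor leaves a network with terminals $u,v$ (Duffin (1965)).

We call two vertices *linked* if they are joined by three internally disjoint paths.

**Lemma 2.** *Let $G$ be a graph without a $K_4$ minor.*

1. *If $u,v$ are linked, the non-empty interiors of the three paths lie in different components of $G-\{u,v\}$.*
2. *Adding an edge between linked vertices creates neither a $K_4$ minor nor a new linked pair.*
3. *In a model with independence graph $G$, every triangle is a prime component.*

**Proof.** (1) Otherwise a shortest path in $G-\{u,v\}$ between two of the interiors completes a subdivision of $K_4$.

(2) Let $K$ be a subdivision of $K_4$, or a union of three internally disjoint paths with common ends, that uses the new edge $uv$. Since $K$ is 2-connected with maximum degree three, $K-\{u,v\}$ has at most two components. By (1), some $u$–$v$ path of $G$ is internally disjoint from $K$, and it can replace the edge.

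(3) Let $P$ properly contain a triangle $T$. A component of $P\setminus T$ has at most two neighbours in $T$. These neighbours form the separator of a decomposition of $P$. □

## 3. Structure of fibers of degree at least three

Throughout this section $\mathbf b$ has degree $d\ge3$. A move of degree two therefore never changes the class of a table.

### 3.1. Reducible models

**Theorem 1.** *For any hierarchical model, taking marginals on the prime components $P$ maps $\mathcal F_{\mathbf b}$ onto $\prod_P\mathcal F_{\mathbf b_P}$ and induces a bijection*

$$\mathcal K_{\mathbf b}\longrightarrow\prod_P\mathcal K_{\mathbf b_P}.$$

**Proof.** Faces contribute one-element factors, so by induction it suffices to prove the corresponding statement for one decomposition $V_1,V_2$. The separator is a face, so its marginal is fixed, and Lemma 1(1) gives surjectivity. Tables with a common record have marginals with a common record, so the map on classes is well defined.

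Suppose that the marginals of $\mathbf n$ and $\mathbf n'$ lie in the same classes on both sides. By Lemma 1(3) we can change first $\mathbf n_{V_1}$ to $\mathbf n'_{V_1}$ and then $\mathbf n_{V_2}$ to $\mathbf n'_{V_2}$, retaining a record at each step. Lemma 1(2) then leads to $\mathbf n'$ within the same class. □

### 3.2. Cycles with a binary variable

Consider the cycle $u,x_1,\dots,x_r$, where $r\ge2$ and $u$ is binary. Let $N$ be the multigraph with $r$ layers, drawn from left to right, whose $j$th layer consists of the levels of $x_j$. Levels $a,a'$ in layers $j,j+1$ are joined by $n_{\{x_j,x_{j+1}\}}(a,a')$ edges.

The records of a table in $\mathcal F_{\mathbf b}$ partition the edges of $N$ into $d$ paths across all the layers. Direct such a path to the right if $u=0$ and to the left if $u=1$. We call the resulting orientations *feasible*.

In a feasible orientation, the out-degree of a vertex $a$ is $n_{\{u,x_1\}}(0,a)$ in the first layer, $n_{\{u,x_r\}}(1,a)$ in the last, and $n_{\{x_j\}}(a)$ in an inner layer. Conversely, take an orientation $R$ with these out-degrees. At an inner vertex there are equally many entering and leaving arcs of each direction. Any *pairing* of these arcs at all inner vertices gives a table in $\mathcal F_{\mathbf b}$, so $R$ is feasible.

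A transposition in a pairing changes at most two records. Hence all tables obtained from $R$ lie in one class $[R]$. Since the out-degrees are fixed, the feasible orientations are obtained from any one of them by reversing edge-disjoint directed cycles.

Let $C$ be a simple directed cycle, possibly of length two. A *turn* of $C$ is a vertex at which both edges of $C$ lie on the same side. The number $\theta(C)$ of turns is even and positive. The turns divide $C$ into $\theta(C)$ monotone *segments*. An *ear* of $C$ is a directed path between two distinct vertices of $C$ that has no arc and no inner vertex on $C$. Thus $C$ has no ear exactly when no vertex of $C$ can be reached from another without using arcs of $C$.

We call $C$ a **lock** if $\theta(C)=d$ and $C$ has no ear.

For any $C$ we may choose the pairing so that each segment lies in a single record. Given such a pairing, each turn $y$ has two *tails*. The tail $O_y$ is the part after $y$ of the record whose segment ends at $y$. The tail $I_y$ is the part before $y$ of the record whose segment starts at $y$. Both lie on the side of $y$ opposite to the two edges of $C$, and they may be trivial.

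**Lemma 3.** *Reversing a directed cycle that is not a lock does not change $[R]$.*

**Proof.** We use induction on $\theta(C)$, for all feasible $R$ at once. Choose the pairing as above. If some record contains no segment, it survives the reversal and we are done. So assume that every record contains a segment.

It suffices to find an ear $Q$ such that the two cycles $C_1,C_2\subset C\cup Q$ containing $Q$ satisfy

$$\theta(C_1)+\theta(C_2)\le\theta(C). \tag{3.1}$$

Indeed, one of them, say $C_1$, is directed, and reversing $C_1$ and then $C_2$ amounts to reversing $C$. Each has fewer turns than $C$. When it is reversed, the rest of $C$ is an ear of it, so it is not a lock.

*Case 1: a tail at some turn $y$ contains another vertex of $C$.* Let $Q$ be the part of this tail between $y$ and the nearest such vertex $y'$. The vertex $y$ is a turn of $C$ but of neither $C_1$ nor $C_2$. If $y'$ is not a turn of $C$, it is a turn of exactly one of $C_1,C_2$. If it is a turn of $C$, it is a turn of at most both. This gives (3.1).

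*Case 2: no tail meets $C$ again.* Then each record consists of one segment and two tails. Hence $\theta(C)=d$, and every arc outside $C$ lies on a tail. Since $C$ is not a lock, it has an ear.

Consider the directed walks that avoid the arcs of $C$ and join two distinct vertices of $C$, written as concatenations $T_1\cdots T_s$ of non-trivial subpaths of tails. Choose one, $Q$ from $a$ to $a'$, with $s$ least and then with least length. Truncating a walk or deleting a closed subwalk does not increase $s$, so $Q$ is an ear. Its ends are turns of $C$, with $T_1\subset O_a$ and $T_s\subset I_{a'}$.

Suppose that $s\ge4$. If $T_2$ or $T_3$ lay on $O_y$ with $y\ne a'$, we could start at $y$ and use fewer pieces. If it lay on $I_y$ with $y\ne a$, we could end at $y$. By minimality $T_2$ and $T_3$ lie on different tails, so these tails are $O_{a'}$ and $I_a$. They therefore meet, which gives a walk from $a'$ to $a$ with two pieces, a contradiction.

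Thus $s\le3$, and $Q$ changes direction at most twice. The ends of $Q$ are turns of neither $C_1$ nor $C_2$, whereas $C$ turns at both. Each inner turn of $Q$ is counted in both $C_1$ and $C_2$, so (3.1) holds if $Q$ has at most one inner turn.

If $Q$ has two inner turns, let $k_1,k_2$ be the numbers of turns in the interiors of the two arcs of $C$ between $a$ and $a'$. Then $k_1+k_2=d-2$ and $\theta(C_i)=k_i+2$. The induction applies as before unless some $k_i=0$, so it remains to treat that case. Now $s=3$, and $a,a'$ are the ends of one segment. By the argument above, $T_2$ lies on $O_{a'}$ or on $I_a$. Since $T_2$ meets both $O_a$ and $I_{a'}$, some tail at $a$ meets some tail at $a'$. This is impossible, because the tails at the two ends of a segment run away from it on opposite sides. □

**Lemma 4.** *Let $C$ be a lock of a feasible orientation $R$.*

1. *For every pairing, the $d$ records meet $C$ exactly in its $d$ segments, one each.*
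2. *Any other directed cycle has at most one vertex on $C$ and is not a lock.*
3. *$C$, in one of its two directions, is a lock of every feasible orientation.*
4. *If $x_j$ is binary, then all vertices of $C$ in layer $j$ are turns, and the $\{u,x_j\}$-marginal is constant on $\mathcal F_{\mathbf b}$.*

**Proof.** (1) As there is no ear, the intersection of a record with $C$ is empty or a path. This path is monotone, so it lies in one segment. The $d$ records cover the edges of the $d$ segments, and the claim follows.

(2) A directed cycle $C'\ne C$ with two vertices on $C$ would contain an ear. Suppose that $C'$ is a lock. By (1), each record traverses a segment of $C$ and a segment of $C'$, in some order.

Suppose that one record leaves $C$ at $y$ before traversing $C'$, and another enters $C$ at $y'$ after traversing $C'$. Then $y'$ can be reached from $y$ without arcs of $C$, so $y=y'$. Different records leave $C$ at different vertices and enter it at different vertices. So if both orders occurred, we would have $d=2$.

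Hence all records traverse, say, $C$ first. Take a rightmost vertex of $C\cup C'$. If it is on $C$, the rightward record whose segment ends there must later traverse $C'$ further to the right. If it is on $C'$, the leftward record whose segment starts there must have traversed $C$ further to the right. Both are contradictions.

(3) Reversing $C$, or a directed cycle edge-disjoint from $C$, does not alter reachability along arcs outside $C$.

(4) A cycle that has a non-turn in the binary layer $j$ crosses this layer twice, so it passes both of its vertices without turning. The cycle $C$ cannot do so, since by (1) a non-turn of $C$ lies on only one record, and $d\ge3$. Hence $C$ lies on one side of layer $j$, possibly touching it. Let this be the left side.

Since $d$ is even, there are distinct turns $y,y'$ at which rightward segments end. Both $O_y$ and $I_{y'}$ meet layer $j$. A directed cycle other than $C$ through both vertices of this layer would therefore give an ear. So in every feasible orientation, every directed cycle meets layer $j$ only in turns. Reversing such a cycle preserves the number of rightward arcs at each vertex of the layer, and hence the $\{u,x_j\}$-marginal. □

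**Theorem 2.** *Consider a cycle with a binary variable, and let $R$ be any feasible orientation for $\mathbf b$. If $R$ has no lock, then $\gamma(\mathbf b)=1$. Otherwise the lock is unique, $d$ is even and $\gamma(\mathbf b)=2$. The two classes correspond to the two directions of the lock.*

**Proof.** If $R$ has no lock, then by Lemma 4(3) no feasible orientation has one, and Lemma 3 gives a single class.

Let $C$ be a lock. Two feasible orientations that agree on $C$ differ by reversals of other cycles, so they have the same class by Lemmas 3 and 4. An edge of $C$ has no parallel edge, since that would be an ear. By Lemma 4(1), any one record, regarded as a cell, therefore determines the direction of $C$. Hence tables with opposite directions have no common record. □

***Example 1 (No three-factor interaction in $2\times J\times K$ tables).*** Here $r=2$, $N$ has $d$ edges and every vertex of a cycle is a turn. There is a lock exactly when the arcs of $R$ form a single directed cycle. This recovers the familiar moves of this model.

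### 3.3. Admissible graphs

For binary variables $u,v$ put $t(\mathbf n)=n_{\{u,v\}}(0,0)$. Within a fiber, $t$ determines the $\{u,v\}$-marginal.

A move of degree two that changes $t$ will be called a *shift*. It exchanges two records with $(u,v)=01,10$ for two records with $(u,v)=00,11$, and so changes $t$ by one. Shifts between the same two values of $t$, on sets of variables that meet only in $\{u,v\}$, can therefore be glued into one shift.

The following lemma, which holds in every degree, is the slow variation argument of Král' *et al.* (2010) and Engström *et al.* (2014). We include the proof because some of our variables are not binary.

**Lemma 5.** *Let $H$ be a network with terminals $u,v$ in which every parallel composition has binary terminals. Every fiber of $H$ is connected by moves of degree two together with moves preserving the $\{u,v\}$-marginal. In particular, if $u,v$ are binary, the values of $t$ on a fiber form an interval of integers, and any two consecutive values are joined by a shift.*

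**Proof.** The last sentence follows from the one before it, which is trivial for an edge.

Let $H$ be the series composition at $w$ of $H_1\ni u$ and $H_2\ni v$, with vertex sets $V_1,V_2$. By Lemma 1(3), a move of degree two of $H_1$ lifts to one of $H$. To lift a move of $H_1$ preserving the $\{u,w\}$-marginal, apply Lemma 1(3) to $V_1$ and $V_2\cup\{u\}$. The lift preserves the $\{u,v\}$-marginal. Treat $H_2$ in the same way and finish with Lemma 1(2).

In a parallel composition, the range of $t$ is the intersection of the two ranges. Shifts of the two parts glue to shifts between its consecutive values. Tables with the same $t$ differ by a move preserving the marginal. □

**Lemma 6.** *Let $G$ be a 2-connected admissible graph that is not a cycle. Then $G$ has a linked pair. If no linked pair has a constant marginal on $\mathcal F_{\mathbf b}$, then $\gamma(\mathbf b)=1$.*

**Proof.** We use induction on $|E(G)|-|V(G)|$. Suppressing the vertices of degree two gives a loopless multigraph of minimum degree at least three. By Dirac's theorem it has parallel edges. So there are vertices $u,v$ of degree at least three, hence binary, joined by two paths $H_1,H_2$ whose inner vertices have degree two in $G$.

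Let $H_0$ be the rest of $G$, including $u$ and $v$. By 2-connectivity it contains a $u$–$v$ path, so $u,v$ are linked. Under the hypothesis of the lemma their marginal is not constant, so they are not adjacent. The graph $H_0+uv$ is 2-connected and admissible. By Duffin's theorem $H_0$ is a network. The terminals of its parallel compositions have degree at least three in $G$, so Lemma 5 applies to it, as it does to $H_1$ and $H_2$. The range $J$ of $t$ on $\mathcal F_{\mathbf b}$ is the intersection of three intervals, and $|J|\ge2$.

For an interval $J'\subset J$, let $X_i(J')$ be the set of tables in the fiber of $H_i$ with $t\in J'$. Call a passage between two tables with the same $t$ and a common record a *level step*.

*Claim. Level steps and shifts connect $X_0(J)$. They also connect $X_i(\{s,s+1\})$ for $i=1,2$ and $s,s+1\in J$.*

Let $X_i(J')$ be one of these sets, with $J'=[s_0,s_1]$. We impose the condition $t\in J'$ by a new variable $w$ with five levels, adjacent to $u$ and $v$. Let $\mathbf m$ be the entrywise minimum of the $\{u,v\}$-marginals with $t=s_0$ and $t=s_1$. For each cell $(a,a')$, one level of $w$ carries $m(a,a')$ records, all with $u=a$ and $v=a'$. The fifth level carries $2(s_1-s_0)$ records, half of them with $u=0$ and half of them with $v=0$.

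These $\{u,w\}$- and $\{v,w\}$-marginals allow exactly the values $t\in J'$. We obtain a fiber $\mathcal F^*$ of the admissible graph $H^*=H_i+uw+wv$ that projects onto $X_i(J')$.

This fiber has one class. If $H^*$ is a cycle, this follows from Lemma 4(4) and Theorem 2, since $t$ is not constant. Otherwise $i=0$ and $J'=J$, so $\mathcal F^*$ and $\mathcal F_{\mathbf b}$ have the same projection to $H_0$. Every linked pair of $H^*$ is linked in $G$, and the induction hypothesis applies.

Now let two tables of $\mathcal F^*$ have a common record. Remove it, apply Lemma 5 to $H^*$, and restore it. This joins the two tables by moves that retain the record and either have degree two or preserve $t$. Their projections to $H_i$ are level steps, shifts or trivial. The claim follows.

Consider triples $(\mathbf n_0,\mathbf n_1,\mathbf n_2)$ of tables of $H_0,H_1,H_2$ with a common value of $t$. By Lemma 1, all gluings of a triple lie in one class of $\mathcal F_{\mathbf b}$. This class is unchanged by a level step in one coordinate, and by simultaneous shifts in all three.

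By the claim, $\mathbf n_1$ and $\mathbf n_2$ can each reach either neighbouring value of $t$ in $J$ by level steps followed by one shift. So they can accompany any walk in $X_0(J)$. Fix a table $\mathbf n_0$ with $t=s$ that has a shift to $s+1\in J$. Then every class is represented by a triple with first coordinate $\mathbf n_0$.

Any walk of $\mathbf n_1$ in $X_1(\{s,s+1\})$ that ends at $t=s$ can be accompanied as well. The first coordinate goes back and forth along its shift. The third takes level steps to a table with an upward shift, goes back and forth along that shift, and finally retraces its level steps. (This is the usual argument for the connectivity of direct products of graphs; see Weichsel (1962).) Hence the class does not depend on $\mathbf n_1$. By symmetry it does not depend on $\mathbf n_2$. □

For an admissible graph $G$, let $G^{\mathbf b}$ be obtained by joining every linked pair whose marginal is constant on $\mathcal F_{\mathbf b}$. By Lemma 2(2), $G^{\mathbf b}$ is admissible and has the same linked pairs as $G$. The set $\mathcal F_{\mathbf b}$ is also a fiber of $G^{\mathbf b}$.

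A **locked cycle** of $\mathbf b$ is a prime component of $G^{\mathbf b}$ that is a cycle and whose fiber has a lock. For a series–parallel model, the locked cycles of $\mathbf b$ are those of all its prime components that are not faces. Let $\tau(\mathbf b)$ be their number.

**Theorem 3.** *In a series–parallel model, two tables of a fiber of degree $d\ge3$ are in the same class if and only if they give the same direction to the lock of every locked cycle. All combinations of directions occur. Thus*

$$\mathcal K_{\mathbf b}\cong\mathrm{GF}(2)^{\tau(\mathbf b)},\qquad \gamma(\mathbf b)=2^{\tau(\mathbf b)}.$$

**Proof.** By Theorem 1 we may assume that the model is an admissible graph $G$. Apply Theorem 1 again, to $G^{\mathbf b}$. Faces contribute one class, and cycles are covered by Theorem 2.

Any other prime component $P$ is 2-connected and admissible. A linked pair of $P$ separates $P$ by Lemma 2(1), so it is not an edge of $G^{\mathbf b}$. It is linked in $G$, and hence its marginal is not constant. By Lemma 6, $P$ contributes one class. □

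The graph $G^{\mathbf b}$ can be found without enumerating the fiber. The block containing a non-adjacent linked pair is a network with that pair as terminals. For a path, the range of $t$ is given by maximum flow computations, since the records with $u=0$ form an integer flow in the layered multigraph of the path. Two parallel paths can be replaced by the path $u,w,v$ of the above proof for the intersection of their ranges. Repeating this reduces the network to a path.

### 3.4. Binary graphs

For binary graphs the answer can be read directly from the marginals. Let $G$ be a binary graph without a $K_4$ minor and let $d=4$. Delete the constant variables. Then contract every edge whose marginal forces its ends to be equal or complementary. This gives a graph $G'$ with a fiber that has the same tables and classes, up to recoding. We keep the symbol $\mathbf b$ for its marginals.

A vertex of $G'$ is *balanced* if it splits the records $2+2$. It is *uneven* if it splits them $3+1$, and it then *marks* the exceptional record. The edge marginals of $G'$ say the following.

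- Adjacent balanced vertices have the uniform marginal.
- Adjacent uneven vertices mark different records.
- A balanced neighbour $v$ of an uneven vertex $p$ takes a prescribed value $\sigma(p,v)\in\mathrm{GF}(2)$ on the record marked by $p$.

Let $\Gamma(\mathbf b)$ be the graph on the balanced vertices in which $v,v'$ are joined if they are adjacent in $G'$, or if they have common uneven neighbours $p,q$ with

$$\sigma(p,v)+\sigma(p,v')\ne\sigma(q,v)+\sigma(q,v'). \tag{3.2}$$

**Theorem 4.** *For a binary graph without a $K_4$ minor, a fiber of degree $d\ge3$ has one class unless $d=4$. For $d=4$, $\tau(\mathbf b)$ is the number of triangles of $\Gamma(\mathbf b)$. The class of a table is given by the sums modulo two of the three variables of each triangle, which are the same on all four records.*

The first sentence is known (Král' *et al.* (2010); Engström *et al.* (2014)).

**Proof.** By Lemma 4(4), a lock of a binary cycle lies between two consecutive layers. So $d=4$ and $u$ is balanced. Since any variable can serve as $u$, all variables of a locked cycle are balanced.

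Let $H\subset G'$ be a network with terminals $v,v'$. We claim that the following $\{v,v'\}$-marginals occur in its fiber.

- (a) If both terminals are uneven, the marginal with different marked records occurs.
- (b) If exactly one is uneven, both possible marginals occur, unless $v,v'$ are adjacent in $H$.
- (c) If both are balanced, the uniform marginal occurs. The marginal with $v'=v+\epsilon$ also occurs, unless in $H$ the terminals are adjacent or have a common uneven neighbour $p$ with $\sigma(p,v)+\sigma(p,v')\ne\epsilon$.

These statements hold for an edge and are preserved by parallel composition. For a series composition at $w$, fix the values of $v,v'$ on the four records. We have to choose values of $w$ that the induction hypothesis allows on both sides.

Suppose that $w$ is uneven. An uneven terminal excludes one choice of its marked record, and a balanced terminal excludes two choices if it is adjacent to $w$. All four choices are excluded only in the exception stated in (c).

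Suppose that $w$ is balanced. An uneven terminal prescribes at most the value of $w$ on its marked record, and in (a) the two marked records differ. A balanced terminal excludes one of the three splittings of the records into pairs. So a choice always remains, and the claim is proved.

Apply (c) to the block containing a non-adjacent linked pair of balanced vertices. The marginal of the pair is constant exactly when (3.2) holds for some $p,q$, and it is then uniform. So all edges of a locked cycle of $(G')^{\mathbf b}$ are uniform and belong to $\Gamma(\mathbf b)$. If its length exceeded three, then (c) applied to the cycle itself would contradict Lemma 4(4).

Conversely, a triangle of $(G')^{\mathbf b}$ with uniform edges is a prime component by Lemma 2(3). Its fiber consists of two disjoint tables, distinguished by the sum of the variables.

It remains to show that every triangle $v,v',v''$ of $\Gamma(\mathbf b)$ lies in $(G')^{\mathbf b}$. Let $v,v'$ be non-adjacent in $G'$, with $p,q$ as in (3.2). If the other two sides of the triangle are realized by edges or by common uneven neighbours outside $\{p,q\}$, then $v,v'$ are linked, as required.

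Otherwise the same $p,q$ satisfy (3.2) for, say, $v,v''$. They then fail to satisfy it for $v',v''$, so these two vertices are adjacent or have a further common uneven neighbour. This contradicts Lemma 2(1) for the three paths from $p$ to $q$ through $v$, $v'$ and $v''$. □

## 4. Markov bases for series–parallel models

### 4.1. Minimal and unique minimal Markov bases

Put $\nu(\mathbf b)=c(\mathbf b)-1$ for a fiber as in (2.1), $\nu(\mathbf b)=\tau(\mathbf b)$ in degree at least three, and $\nu(\mathbf b)=0$ otherwise. We identify $\mathcal K_{\mathbf b}$ with $\mathrm{GF}(2)^{\nu(\mathbf b)}$ by (2.1) and Theorem 3. Proposition 1 then gives the following description.

**Theorem 5.** *The minimal Markov bases of a series–parallel model are exactly the sets obtained as follows. For every $\mathbf b$, choose a spanning tree on $\mathrm{GF}(2)^{\nu(\mathbf b)}$. For each edge $\{x,x'\}$ of the tree, take one move $\mathbf n-\mathbf n'$ with $\mathbf n$ in the class $x$ and $\mathbf n'$ in the class $x'$. Every minimal Markov basis has $\sum_{\mathbf b}(2^{\nu(\mathbf b)}-1)$ moves, all of even degree.*

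***Example 2 (Binary cycles).*** For a cycle of length $m$, $\Gamma(\mathbf b)$ has a triangle exactly when $G'$ is a triangle of balanced vertices. Then three edges are uniform, and each other edge is one of the two kinds that are contracted. So there are $\binom m3 2^{m-3}$ moves of degree four.

***Example 3 (The binary graph $K_{2,m}$).*** Let $u,v$ be adjacent to $w_1,\dots,w_m$. Two of the $w_i$ are neither adjacent nor linked, so $\tau(\mathbf b)>0$ requires a constant uniform $\{u,v\}$-marginal.

In a table with uniform marginal, each $w_i$ is one of the 16 Boolean functions of $(u,v)$. These give 15 different pairs of edge marginals, since only the two parity functions give the same pair. The $\{u,v\}$-marginal is constant on the fiber unless all $w_i$ satisfy $w_i(01)=w_i(10)$ or all satisfy $w_i(00)=w_i(11)$. When it is constant, each table is a class. Subtracting the number of fibers from the number of tables gives

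$$(16^m-2\cdot8^m+4^m)-(15^m-2\cdot7^m+3^m)$$

moves of degree four.

These formulas give 8, 40 and 160 for the cycles of lengths 4, 5 and 6, and 420 and 11696 for $K_{2,3}$ and $K_{2,4}$. The values agree with the computations of Develin and Sullivant (2003).

**Corollary 1.** *A series–parallel model has a unique minimal Markov basis if and only if no three variables are pairwise non-adjacent and one of the following holds:*

1. *the model is decomposable;*
2. *the model is a four-cycle or a binary five-cycle;*
3. *exactly one prime component $T$ is not a face, $T$ is a triangle, and the separator of every decomposition contains two variables of $T$.*

**Proof.** We use the criterion of Proposition 1. By (2.1), it holds in degree two exactly when no three variables are pairwise non-adjacent. Assume this. The decomposable case, which is Corollary 1 of Hara *et al.* (2010), follows at once. By Lemmas 6 and 2(1), every prime component that is not a face is a cycle, and its length is at most five.

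A *parity table* on a cycle is obtained by dividing its variables into three non-empty runs and giving them the values $\alpha,\beta,\alpha+\beta$, with one record for each $(\alpha,\beta)\in\mathrm{GF}(2)^2$. Its fiber has two classes.

*Necessity.* Let $V_1,V_2$ be a decomposition with separator $S$, and let $P\subset V_1$ be a cycle component. Unless $P$ is a triangle with $|S\cap P|=2$, some parity table on $P$ has two records that agree on $S\cap P$. Let one variable of $V_2\setminus S$ distinguish these two records, and keep the remaining variables constant. Exchanging its two values gives another table in the same class, while $\gamma\ge2$ by Theorem 1. So uniqueness fails.

It also fails if there are two triangle components that are not faces. They share at most two variables, so they can carry parity tables simultaneously, and then $\gamma\ge4$.

Finally, let $w$ be a non-binary variable of a five-cycle. Take a parity table in which $w$ and its neighbours form one run, and give $w$ a third level on one record. Throughout this fiber the two neighbours are the same function of $w$, so there are still two parities, and $\gamma\ge2$. Moving the third level to the other record with the same neighbouring values gives a third table.

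*Sufficiency.* For the binary five-cycle, Example 2 shows that the relevant fibers have two tables.

Let $C$ be a lock for a cycle of length three or four. Every segment meets layer 2, so by Lemma 4(1) every edge of $N$ has an end on $C$. By Lemma 4(2), any other directed cycle consists of two parallel edges, and reversing it does not change the table. The pairing is forced, because a vertex of $C$ lies on at most one record of each direction. So the fiber has two tables. For a triangle, the same facts and the absence of edges parallel to $C$ show that no two records agree on two variables.

In case (3), let $\gamma(\mathbf b)\ge2$ and $d\ge3$. Tables with the same $T$-marginal lie in one fiber of the decomposable model $\mathcal D\cup\{T\}$. By Dobra (2003), they are connected by exchanges between two records that agree on a minimal vertex separator. Such a separator is $T$ or a face of $\mathcal D$, so it contains two variables of $T$. No exchange is therefore possible, and $\mathcal F_{\mathbf b}$ has two tables. □

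### 4.2. Minimal invariant Markov bases

Let $\Sigma$ be the group $\prod_\delta S_{I_\delta}$ of permutations of the levels, or any subgroup of it. A Markov basis is *invariant* if it is a union of $\Sigma$-orbits. It is *minimal invariant* if no orbit can be omitted (Aoki and Takemura (2008)).

The stabilizer $\Sigma_{\mathbf b}$ of a fiber acts on $\mathcal K_{\mathbf b}=\mathrm{GF}(2)^{\nu(\mathbf b)}$ by translations. Indeed, in degree two an element of $\Sigma_{\mathbf b}$ fixes or exchanges the two marginal cells of each component. In higher degree it fixes or exchanges the two classes of each locked cycle. Let $U_{\mathbf b}$ be the subspace of these translations and $\rho(\mathbf b)$ its dimension. Fix a linear projection $\pi$ of $\mathcal K_{\mathbf b}$ onto $U_{\mathbf b}$.

To a set $Z$ of moves belonging to $\mathcal F_{\mathbf b}$ we associate a multigraph $Q(Z)$, with loops allowed, on the vertex set $\mathcal K_{\mathbf b}/U_{\mathbf b}$. A move between the classes $x,x'$ gives an edge between their cosets, with the label $\pi(x+x')$. Summing labels defines a linear map $\lambda_Z$ from the cycle space of $Q(Z)$ over GF(2) to $U_{\mathbf b}$. This is a voltage graph in the sense of Gross and Tucker (1987).

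**Theorem 6.** *For a series–parallel model, choose one fiber from each $\Sigma$-orbit of fibers. Let $\mathcal M$ be an invariant set of moves. For each chosen $\mathbf b$, let $Z_{\mathbf b}$ contain one move belonging to $\mathcal F_{\mathbf b}$ from each orbit of $\mathcal M$ that has such a move. Then $\mathcal M$ is a minimal invariant Markov basis if and only if every $Q(Z_{\mathbf b})$ is connected and every $\lambda_{Z_{\mathbf b}}$ is an isomorphism. In that case the number of orbits for $\mathbf b$ is*

$$\kappa(\mathbf b)=2^{\nu(\mathbf b)-\rho(\mathbf b)}-1+\rho(\mathbf b).$$

*In particular, all minimal invariant Markov bases have the same number of orbits.*

**Proof.** The orbit of a move between $x$ and $x'$ contributes to $\mathcal K_{\mathbf b}$ exactly the edges $\{x+y,x'+y\}$ with $y\in U_{\mathbf b}$. A class $x$ is determined by the pair $(x+U_{\mathbf b},\pi(x))$. Every walk in $Q(Z_{\mathbf b})$ lifts from every class in its initial coset, and the lift adds the sum of the labels to the second coordinate.

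In a connected multigraph, the edge sets modulo two of the closed walks at a vertex form the cycle space. By Proposition 1, $\mathcal M$ is therefore a Markov basis exactly when every $Q(Z_{\mathbf b})$ is connected and every $\lambda_{Z_{\mathbf b}}$ is surjective.

Assume this. If $\lambda_{Z_{\mathbf b}}$ has a non-zero kernel, delete an edge of a non-zero kernel element. The multigraph stays connected and the image is unchanged, so $\mathcal M$ is not minimal. If $\lambda_{Z_{\mathbf b}}$ is an isomorphism, deleting any edge either disconnects the multigraph or lowers the dimension of its cycle space below $\rho(\mathbf b)$.

Finally, a connected multigraph with $2^{\nu-\rho}$ vertices and a cycle space of dimension $\rho$ has $2^{\nu-\rho}-1+\rho$ edges. □

For the full group and degree two we have $\rho=\nu$. Then $Q(Z_{\mathbf b})$ has one vertex, and the condition says that the labels form a basis of $\mathrm{GF}(2)^{c(\mathbf b)-1}$. For decomposable models this is Theorem 6 of Hara *et al.* (2010). In higher degree the stabilizer need not be transitive.

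***Example 4 (Binary graphs with the full group).*** Let $d=4$. Exchanging the levels of a set of variables fixes $\mathbf b$ exactly when this set is a union of vertices of $G'$ that are balanced and have no uneven neighbour. Hence $\rho(\mathbf b)$ is the rank over GF(2) of the incidence matrix between these vertices and the triangles of $\Gamma(\mathbf b)$.

For instance, take two triangles with a common edge and uniform edge marginals, and attach a pendant variable to each of the four vertices. Then $\nu=2$. If the pendant variables are constant, then $\rho=2$ and $\kappa=2$. If they are all uneven, then $\rho=0$ and $\kappa=3$.

## 5. Fibers of models that are not series–parallel

**Theorem 7.** *For each $k\ge2$, there is a fiber consisting of exactly $k$ tables, no two with a common record, for a graph of each of the following kinds:*

1. *a binary graph of treewidth at most three, in degree four;*
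2. *a graph satisfying (A1) and (A3) with at most three levels per variable, in degree three;*
3. *a cycle.*

*Hence if any one of (A1)–(A3) is dropped, $\gamma(\mathbf b)$ takes every positive integer value.*

**Proof.** (1) Take variables $A,B$ and $C_j,p_j$ for $1\le j<k$. Give the edges $AB$, $AC_j$ and $BC_j$ uniform marginals. Number the records with $(A,B)=00,01,11,10$ by $0,1,2,3\in\mathbb Z_4$. Each $C_j$ is then the indicator of the even records or of the odd records.

Let $p_j$ be uneven. The set $\{j,j+1\}$ is a level set of $A$ or of $B$. By an edge to that variable, require $p_j$ to mark a record $j+\epsilon_j$ with $\epsilon_j\in\{0,1\}$. By an edge $p_jC_j$, require $C_j=1$ on this record. Then $\epsilon_j$ and $C_j$ determine each other. By an edge $p_jp_{j+1}$, require the two marked records to differ, which means $\epsilon_j\le\epsilon_{j+1}$.

The tables thus correspond to the $k$ non-decreasing sequences $\epsilon$. In two different tables some $C_j$ is complemented, so no record is shared. The bags $\{A,B,p_j,C_j\}$ and $\{A,B,p_j,p_{j+1}\}$ give a tree decomposition of width three.

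(2) Take variables $y_0,\dots,y_{k-1}$ with levels in $\mathbb Z_3$, each level occurring once. For each pair $(y,y')$ of the form $(y_0,y_j)$ or $(y_j,y_{j+1})$ with $j\ge1$, add three new paths $y,p_a,q_a,y'$, where $a\in\mathbb Z_3$. Their marginals require that $p_a$ is the indicator of $y=a$, that $q_a$ is the indicator of $y'=a+2$, and that $p_aq_a=0$.

The bijection from the values of $y$ to those of $y'$ then never sends $a$ to $a+2$. So $y'=y$ or $y'=y+1$. Hence $y_j=y_0+\epsilon_j$ with $0\le\epsilon_1\le\dots\le\epsilon_{k-1}\le1$. This gives $k$ pairwise disjoint tables. The graph arises from a fan by replacing its edges with parallel paths through binary variables, so it satisfies (A1) and (A3).

(3) We work in $\mathbb Z_{6k}$. Put $a_{2j-1}=6j-5$ and $a_{2j}=6j-3$ for $1\le j\le k$, and let $[y]_i=\{y,a_i-y\}$. In the cycle $u,x_1,\dots,x_{2k}$, the levels of $u$ are the elements $y$, and those of $x_i$ are the pairs $[y]_i$. The marginals of the edges $ux_1$, $x_ix_{i+1}$ and $x_{2k}u$ contain respectively the cells

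$$(y,[y]_1),\qquad([y]_i,[y]_{i+1}),\qquad([y+2]_{2k},y),$$

once for each $y$.

Since $[y]_i\cap[y]_{i+1}=\{y\}$, a possible record is the same as a sequence $y_0=u,y_1,\dots,y_{2k}=u+2$ with $y_i\in\{y_{i-1},a_i-y_{i-1}\}$. A table consists of $6k$ such sequences in which each $y_i$ takes every value once.

The $a_i$ are odd, so a sequence uses an even number of reflections, say at $i_1<i_2<\cdots$. The integer $(a_{i_2}-a_{i_1})+(a_{i_4}-a_{i_3})+\cdots$ lies in $[0,6k)$, so it equals 2. The gaps between the $a_i$ are alternately 2 and 4. Hence the reflections occur exactly at $2j-1$ and $2j$ for some $j$, which we call the type of the record.

All records of one type form a table. Conversely, let $j$ be the least type in a table, and let $X$ be the set of values of $u$ on its records of type $j$. The other records have $y_{2j-1}=y_{2j}=u$. Therefore $a_{2j-1}-X=X$ and $X+2=X$, which forces $X=\mathbb Z_{6k}$. So there are exactly $k$ tables, and they are pairwise disjoint. □

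**Corollary 2.** *Let $q\ge2$, and consider all hierarchical models of treewidth at most $w$ with at most $q$ levels per variable. If $w\le1$ or $(w,q)=(2,2)$, all of them are series–parallel, and every $\gamma(\mathbf b)$ is a power of two. In every other case $\gamma(\mathbf b)$ takes all positive integer values.*

**Proof.** Models of treewidth at most one are decomposable. At treewidth two there is no $K_4$ minor. By Lemma 2(3), a prime component containing a face of size three equals that face. The other prime components are graphs, and they are admissible if the variables are binary. The remaining cases follow from Theorem 7(1) and (2). □

## 6. Concluding remarks

We have described the minimal and the minimal invariant Markov bases of series–parallel models, and have reduced the determination of the classes of any hierarchical model to its prime components.

The descriptions in Section 4 by spanning trees and by voltage graphs use only that the classes form an affine space over GF(2) on which the stabilizer acts by translations. By Theorem 1 they therefore remain valid if we also allow any prime components with a unique minimal Markov basis, although odd degrees may then occur. An example is the $3\times3\times K$ model of Aoki and Takemura (2003).

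We do not obtain an explicit description for all prime models. Theorem 7 shows that such a description could not take the form of Theorem 3, and the universality theorem of De Loera and Onn (2006) for three-way tables points in the same direction. Nor does Theorem 7 classify the individual models in which every $\gamma(\mathbf b)$ is a power of two. Short cycles without a binary variable are a natural next case.

## References

Aoki, S. and Takemura, A. (2003). Minimal basis for a connected Markov chain over $3\times3\times K$ contingency tables with fixed two-dimensional marginals. *Aust. N. Z. J. Stat.* **45** 229–249.

Aoki, S. and Takemura, A. (2008). Minimal invariant Markov basis for sampling contingency tables with fixed marginals. *Ann. Inst. Statist. Math.* **60** 229–256.

Aoki, S., Takemura, A. and Yoshida, R. (2008). Indispensable monomials of toric ideals and Markov bases. *J. Symbolic Comput.* **43** 490–507.

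De Loera, J. A. and Onn, S. (2006). Markov bases of three-way tables are arbitrarily complicated. *J. Symbolic Comput.* **41** 173–181.

Develin, M. and Sullivant, S. (2003). Markov bases of binary graph models. *Ann. Comb.* **7** 441–466.

Diaconis, P. and Sturmfels, B. (1998). Algebraic algorithms for sampling from conditional distributions. *Ann. Statist.* **26** 363–397.

Dirac, G. A. (1952). A property of 4-chromatic graphs and some remarks on critical graphs. *J. London Math. Soc.* **27** 85–92.

Dobra, A. (2003). Markov bases for decomposable graphical models. *Bernoulli* **9** 1093–1108.

Dobra, A. and Sullivant, S. (2004). A divide-and-conquer algorithm for generating Markov bases of multi-way tables. *Comput. Statist.* **19** 347–366.

Duffin, R. J. (1965). Topology of series-parallel networks. *J. Math. Anal. Appl.* **10** 303–318.

Engström, A., Kahle, T. and Sullivant, S. (2014). Multigraded commutative algebra of graph decompositions. *J. Algebraic Combin.* **39** 335–372.

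Gross, J. L. and Tucker, T. W. (1987). *Topological Graph Theory.* New York: Wiley.

Hara, H., Aoki, S. and Takemura, A. (2010). Minimal and minimal invariant Markov bases of decomposable models for contingency tables. *Bernoulli* **16** 208–233.

Hoşten, S. and Sullivant, S. (2002). Gröbner bases and polyhedral geometry of reducible and cyclic models. *J. Combin. Theory Ser. A* **100** 277–301.

Kahle, T., Rauh, J. and Sullivant, S. (2014). Positive margins and primary decomposition. *J. Commut. Algebra* **6** 173–208.

Král', D., Norine, S. and Pangrác, O. (2010). Markov bases of binary graph models of $K_4$-minor free graphs. *J. Combin. Theory Ser. A* **117** 759–765.

Rauh, J. and Sullivant, S. (2016). Lifting Markov bases and higher codimension toric fiber products. *J. Symbolic Comput.* **74** 276–307.

Sullivant, S. (2007). Toric fiber products. *J. Algebra* **316** 560–577.

Takemura, A. and Aoki, S. (2004). Some characterizations of minimal Markov basis for sampling from discrete conditional distributions. *Ann. Inst. Statist. Math.* **56** 1–17.

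Weichsel, P. M. (1962). The Kronecker product of graphs. *Proc. Amer. Math. Soc.* **13** 47–52.
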